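\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{proof1}{\noindent\textit{Proof: }}{\hfill$\blacksquare$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\pb}{\bar p}

\begin{document}
\title{\textbf{Self-repelling populations on a surface:\\ global regularity and microscopic derivation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the Euclidean plane or a closed Riemannian surface. We consider the hyperbolic--parabolic chemotaxis system
$$\partial_t p=\Delta p+\dv(pq),\qquad \partial_t q=\nabla p,$$
which describes a population repelled by its own occupation measure. We prove that smooth data of arbitrary size give global smooth solutions, which removes the smallness assumption of earlier two-dimensional results. On a closed surface, we show that these solutions converge exponentially fast to equilibrium in every Sobolev norm. We then derive the system from $N$ self-repelling diffusions, with an error bound that is uniform in time. This derivation is organized around the invariant probability of the particles, a product of the uniform measure and a Gaussian measure.
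\end{abstract}

\noindent\textbf{Keywords:} self-repelling diffusions, chemotaxis, global regularity, hypocoercivity, propagation of chaos

\noindent MSC primary: 35B65, 35Q92, 60K35; secondary: 35B40, 58J65, 92C17

\section{Introduction}
Let $M$ be a Riemannian manifold, $p(t,x)\ge0$ the density of a population on $M$, and $c(t,x)>0$ the concentration of an immobile substance which the population seeks and consumes. The system
\begin{equation}\label{KS}
\partial_tp=\Delta p-\dv(p\nabla\log c),\qquad \partial_tc=-pc
\end{equation}
is the band model of Keller and Segel \cite{KS} with a non-diffusing substrate and linear consumption. It is also one of the continuum models for reinforced walks of Othmer and Stevens \cite{OS} and of Levine and Sleeman \cite{LS}. Positive constants in front of the three terms can be removed by rescaling $t$, $p$ and $\log c$. In terms of $q=-\nabla\log c$, it reads
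\begin{equation}\label{sys}
\partial_tp=\Delta p+\dv(pq),\qquad \partial_tq=\nabla p .
\end{equation}
The drift $-q=-q_0-\nabla\int_0^tp\,ds$ pushes the population away from the places it has occupied.

In dimension one, large solutions of (\ref{sys}) are global; see Guo, Xiao, Zhao and Zhu \cite{GXZZ} and Li, Pan and Zhao \cite{LPZ}. In higher dimensions, Corrias, Perthame and Zaag \cite{CPZ} used a free energy to construct weak solutions for models of this class. Li, Li and Zhao \cite{LLZ} obtained local smooth solutions, continuation criteria, and global solutions near constant states. The smallness condition was later weakened by Hao \cite{Hao}, by Wang, Wang and Zhao \cite{WWZ}, and by Peng, Wang and Zhu \cite{PWZ}. To our knowledge it has not been removed, and whether large two-dimensional solutions stay smooth has remained open. The difficulty is that $q$ is not regularized, and that the available bound on it, in $L^2$, is invariant under the scaling of the two-dimensional equation.

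We answer this question under the following assumptions.
\begin{description}
\item[(i)] (\textbf{Dimension two}) $M$ is either $\RR^2$ or a closed surface, that is, a smooth, compact, connected and oriented surface without boundary.
\item[(ii)] (\textbf{Gradient drift}) $q_0$ is a gradient, as it is in (\ref{KS}).
\item[(iii)] (\textbf{Data of any size}) $p_0\ge0$, and $p_0-\pb$ and $q_0$ belong to $H^s$ for a constant $\pb\ge0$ and an integer $s\ge2$.
\end{description}
Our particle model and its invariant measure come from Bena\"im and Gauthier \cite{BG}. They turn a self-repelling diffusion into a Markov process by adjoining the time integrals of eigenfunctions of the Laplacian. The new process has an explicit invariant probability, uniform in the position and Gaussian in the added variables, and hypocoercivity \cite{DMS} gives its rate of convergence. The following example shows how this relates to (\ref{sys}).

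\subsection*{A motivating example: many particles.}
Let $M$ be closed and let $dx$ be its normalized Riemannian measure. Let $(e_j)_{j\ge1}$ be an orthonormal basis of the functions of mean zero, with $-\Delta e_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\cdots$. Given $\pb>0$ and integers $N,n\ge 1$, consider the diffusion $(X^1_t,\dots,X^N_t,U_t)$ on $M^N\times\RR^n$ with generator
\begin{equation}\label{gen}
L=\sum_{i=1}^N\big(\Delta_{x_i}-\nabla H(x_i)\cdot\nabla_{x_i}\big)+\frac{\pb}{N}\sum_{i=1}^N\sum_{j=1}^ne_j(x_i)\,\partial_{U_j},\qquad H=\sum_{j=1}^nU_je_j .
\end{equation}
Each particle is repelled by the first $n$ modes of the common occupation measure. The case $N=1$ is a model of the type studied in \cite{BG}, and their computation extends to every $N$. If
$$\gamma(U)=\text{const}\cdot\exp\Big(-\frac{N}{2\pb}\sum_{j=1}^n\lambda_jU_j^2\Big),$$
then $L^*\gamma=\gamma\sum_i\big(\Delta H(x_i)+\sum_j\lambda_jU_je_j(x_i)\big)=0$. Hence $\mu=dx^{\otimes N}\otimes\gamma(U)dU$ is invariant.

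Now give the particles the density $p/\pb$, and center the Gaussian at the coefficients of a function $h$ in the span of $e_1,\dots,e_n$. The relative entropy of the resulting law with respect to $\mu$ is $N/\pb$ times
\begin{equation}\label{free}
\mathcal F=\int p\log\frac{p}{\pb}+\frac12\int|\nabla h|^2 .
\end{equation}
This is the known free energy of (\ref{sys}), with $q=\nabla h$.

The gradient term of $\mathcal F$ is what makes dimension two tractable. For frozen $h$, the particles are reversible with respect to $e^{-h}dx$, and it is classical to work with the unknown $pe^h$. This substitution normally requires a bound on $\sup|h|$, which is not available here. We show that a bound on $\int|\nabla h|^2$, however large, can replace it: the measure $e^{-h}dx$ then satisfies Ladyzhenskaya's inequality (Lemma \ref{lady}). A corrector of hypocoercive type next gives a subcritical bound on $q$. Finally, the shifted product measures above serve as reference measures for the limit $N\to\infty$.

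Several ingredients are borrowed. Lemma \ref{lady} belongs to the theory of Muckenhoupt weights of Fabes, Kenig and Serapioni \cite{FKS}, and we give a direct proof. The flux $\nabla p+pq$ was used for this system in \cite{PWZ}. The limit $N\to\infty$ follows the relative entropy method of Yau \cite{Yau} and of Jabin and Wang \cite{JW}. Fisher information is used to control a singular term, as in \cite{FHM}, and the decay of the limit is used to get uniformity in time, as in \cite{GLM}. Earlier, Stevens \cite{Ste} derived chemotaxis equations from particles when the signal diffuses, and T\'oth and Werner \cite{TW} formally derived the inviscid one-dimensional form of (\ref{sys}) from a deposition model.

\section{Description of the model}
We write $\|\cdot\|_r$ for the norm of $L^r(M)$ and identify vector fields with $1$-forms. The Hodge Laplacian is $\Delta_H=dd^*+d^*d$, and $\|f\|_{H^s}=\|(1+\Delta_H)^{s/2}f\|_2$. For a solution of (\ref{sys}) we set
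$$b=p-\pb,\qquad F=\nabla p+pq .$$
Then $\partial_tp=\dv F$. Since $q$ remains a gradient,
\begin{equation}\label{curl}
dF=dp\wedge q=F\wedge q,\qquad\text{so that}\qquad \|dF\|_{4/3}\le\|F\|_2\|q\|_4 .
\end{equation}
Besides the Sobolev and Poincar\'e inequalities, we use the following standard facts. On a closed surface, the first two follow from their Euclidean versions by means of a finite atlas.
\begin{description}
\item[(F1)] (Trudinger \cite{Tru}) Let $Q$ be the unit square or a closed surface. If $\int_Q\varphi=0$ and $\|\nabla\varphi\|_{L^2(Q)}\le E$, then $\|e^{\pm\varphi}\|_{L^r(Q)}\le C(Q,r,E)$ for all $r<\infty$.
\item[(F2)] (Products, see \cite[Chapter 2]{Tay}) For every integer $s\ge1$,
$$\|fg\|_{H^s}\le C\big(\|f\|_\infty\|g\|_{H^s}+\|g\|_4\|f\|_{W^{s,4}}\big),\qquad \|f\|_{W^{s,4}}^2\le C\|f\|_{H^s}\|f\|_{H^{s+1}} .$$
\item[(F3)] (Elliptic regularity) The operator $(1+\Delta_H)^{-1}$ maps $L^2$ to $H^2$. The operators $(1+\Delta_H)^{-1}d$ and $(1+\Delta_H)^{-1}d^*$ map $L^{4/3}$ to $W^{1,4/3}\subset L^4$.
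\item[(F4)] (Heat semigroup) For $1<r<\infty$ and $t>0$, $\|e^{t\Delta}\dv G\|_\infty\le Ct^{-\frac12-\frac1r}\|G\|_r$. If $M$ is closed, the right side can be multiplied by $e^{-\lambda_1t/2}$.
\end{description}
We shall establish three points:
\begin{enumerate}
\item the solution of (\ref{sys}) is global and keeps its initial regularity;
\item on a closed surface it converges exponentially fast to $(\pb,0)$;
\item it describes the particle system (\ref{gen}) for all times when $1\ll n\ll N$.
\end{enumerate}
Section \ref{results} contains the statements and the local theory. The three points are proved in Sections \ref{reg}, \ref{decay} and \ref{part} respectively. An elliptic estimate is left to the appendix.

\section{Presentation of the results}\label{results}
By a \emph{solution} on $[0,T]$ we mean a pair satisfying (\ref{sys}) such that $q\in C([0,T];H^s)$ and $b$ belongs to
$$\mathcal X_T=C([0,T];H^s)\cap L^2(0,T;H^{s+1}).$$

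\begin{prop}\label{local}
Assume (i)--(iii). There is a unique solution on an interval whose length depends only on $M$, $s$, $\pb$ and the $H^s$ norms of $b_0$ and $q_0$. It depends continuously on the data, and $p\ge0$.
\end{prop}
\begin{proof1}
Given $b\in\mathcal X_T$ with $T\le1$, put $q=q_0+\int_0^t\nabla b$. Let $\tilde b$ solve $\partial_t\tilde b=\Delta\tilde b+\dv((\pb+b)q)$ with $\tilde b(0)=b_0$. Since $H^s$ is an algebra, the energy estimate for the heat equation gives
$$\|\tilde b\|_{\mathcal X_T}\le C\|b_0\|_{H^s}+C\sqrt T\,\big(\pb+\|b\|_{\mathcal X_T}\big)\big(\|q_0\|_{H^s}+\sqrt T\|b\|_{\mathcal X_T}\big).$$
Differences satisfy the corresponding bilinear bound. So $b\mapsto\tilde b$ is a contraction of a ball when $T$ is small, which gives existence, uniqueness and continuous dependence.

If $s\ge4$, the solution is classical with $q$ and $\dv q$ bounded, and $p\ge0$ by the maximum principle. The other cases follow by smoothing the data with the heat semigroup, which preserves (ii) and (iii).
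\end{proof1}

Our main result is the following.
\begin{theorem}\label{t1}
Assume (i)--(iii). The solution of (\ref{sys}) exists on $[0,T]$ for every $T<\infty$. If (iii) holds for every $s$, the solution is smooth on $[0,\infty)\times M$.
\end{theorem}
For smooth data, $c=c_0\exp(-\int_0^tp)$ is then smooth and positive, so that (\ref{KS}) has a global classical solution.

In the next two results $M$ is closed, $dx$ has mass one, the data are smooth and $\pb=\int p_0>0$. We let $h(t)$ be the function of mean zero such that $\nabla h=q$. Thus $\partial_th=b$.

\begin{theorem}\label{t2}
There is $\kappa>0$, depending only on $\pb$ and $\lambda_1$, such that for every $s$
$$\|p(t)-\pb\|_{H^s}+\|q(t)\|_{H^s}\le C_se^{-\kappa t},\qquad t\ge0 .$$
The constant $C_s$ depends on the data.
\end{theorem}

Put $\rho_t=p(t)/\pb$ and $h_j(t)=\int h(t)e_j$. On $M^N\times\RR^n$, define the probability
$$\nu_t=(\rho_t\,dx)^{\otimes N}\otimes\gamma\big(U_1-h_1(t),\dots,U_n-h_n(t)\big)\,dU .$$
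Let $P_t$ be the law at time $t$ of the diffusion (\ref{gen}) started from $\nu_0$. We write $\Ent$ for relative entropy.

\begin{theorem}\label{t3}
Suppose also that $p_0>0$. For every integer $k\ge1$ there is a constant $C$, independent of $N$ and $n$, such that
$$\sup_{t\ge0}\ \Ent(P_t\,|\,\nu_t)\le C\big(n+Nn^{-k}\big).$$
Moreover, for all $t\ge0$ and $1\le l\le N$,
$$\frac1l\Ent\big(\mathrm{Law}(X_t^1,\dots,X_t^l)\,\big|\,(\rho_tdx)^{\otimes l}\big)+\EE\|\nabla H_t-q(t)\|_2^2\le C\Big(\frac nN+n^{-k}\Big).$$
\end{theorem}

\begin{rem}
The last bound tends to zero whenever $n\to\infty$ and $n/N\to0$. The term $n/N$ is already present at $t=0$, since it is the size of the Gaussian fluctuations of $\nabla H_0$.
\end{rem}
\begin{rem}
We make no claim in dimension three or more, on surfaces with boundary, or when a diffusion term is added to the equation for $c$.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{reg}
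\subsection*{A weighted Ladyzhenskaya inequality.}
\begin{lem}\label{lady}
Let $\varphi\in C^1(M)$ satisfy $\|\nabla\varphi\|_2\le E$, and put $m=e^{-\varphi}$. For $v\in C^1(M)$, let $A=\int mv^2$ and $Y=\int m|\nabla v|^2$. If these are finite, then
$$\|\sqrt m\,v\|_4^2\le C(M,E)\big(\sqrt{AY}+A\big).$$
\end{lem}
\begin{proof1}
We first work on the unit square. The inequality below is unchanged when $m$ is multiplied by a constant, so we may assume that $\varphi$ has mean zero there. By (F1), the $L^8$ norms of $m^{1/2}$ and $m^{-1/2}$ are bounded in terms of $E$. H\"older's inequality and the embedding $W^{1,8/5}\subset L^8$ give
$$\|\sqrt m\,v\|_4\le\|\sqrt m\|_8\|v\|_8\le C\|v\|_{W^{1,8/5}}\le C\|m^{-1/2}\|_8\big(\|\sqrt m\,\nabla v\|_2+\|\sqrt m\,v\|_2\big).$$
In dimension two, $\|\nabla\varphi\|_2$ is invariant under dilations. Hence, on any square $Q$ of side $\delta$,
\begin{equation}\label{square}
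\|\sqrt m\,v\|_{L^4(Q)}^2\le C(E)\Big(\delta\int_Qm|\nabla v|^2+\frac1\delta\int_Qmv^2\Big).
\end{equation}

Let $0<\delta\le1$. If $M=\RR^2$, tile it by squares of side $\delta$. If $M$ is closed, fix a finite cover by coordinate squares, in which the metric is comparable to the Euclidean one, and subdivide them into squares of side comparable to $\delta$. Since $\|f\|_4^2\le\sum_Q\|f\|_{L^4(Q)}^2$, summing (\ref{square}) gives
$$\|\sqrt m\,v\|_4^2\le C(\delta Y+A/\delta).$$
It remains to choose $\delta=\min(1,\sqrt{A/Y})$.
\end{proof1}

\subsection*{A priori bounds.}
We first assume that (iii) holds for every $s$. Fix $T<\infty$, and consider a solution in $H^s$, $s\ge4$, on an interval $[0,T')$ with $T'\le T$. Time norms refer to this interval. In Steps 1--3, constants depend only on $M$, $T$, $\pb$ and the $H^2$ norms of $b_0$ and $q_0$.

\medskip\noindent\underline{Step 1: the free energy.}
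To cover also the case $\pb=0$, we shift the entropy in (\ref{free}). Let
$$a=1+p,\qquad\bar a=1+\pb,\qquad\eta=a\log(a/\bar a)-a+\bar a,\qquad J=\int\frac{|\nabla p|^2}a .$$
Then
$$\frac d{dt}\Big(\int\eta+\frac12\|q\|_2^2\Big)=-J+\int\frac{q\cdot\nabla p}a\le-\frac J2+\frac12\|q\|_2^2 .$$
So $\int\eta$ and $\|q\|_2$ are bounded, and $J$ is integrable in time.

The function $\sigma=\sqrt a-\sqrt{\bar a}$ satisfies $\sigma^2\le\eta$ and $\|\nabla\sigma\|_2^2=J/4$. Also $b=\sigma^2+2\sqrt{\bar a}\,\sigma$. Using $\|\sigma\|_4^4\le C\|\sigma\|_2^2\|\sigma\|_{H^1}^2$ and $H^1\subset L^8\cap L^{16}$, we obtain
\begin{equation}\label{step1}
\sup_t\|q\|_2+\int_0^{T'}\big(\|b\|_2^2+\|b\|_8\big)\,dt\le C .
\end{equation}

\medskip\noindent\underline{Step 2: the weighted estimate.}
Let
$$\ell=\int_0^tb\,d\tau,\qquad m=e^{-\ell},\qquad z=\frac pm-\pb .$$
We have $\nabla\ell=q-q_0$, so Lemma \ref{lady} applies to $m(t)$ with a constant independent of $t$. Since $p\ge0$, we also have $m\le e^{\pb T}$. From $\partial_tm=-bm$ we get
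$$F=m\nabla z+pq_0,\qquad m\,\partial_tz=\dv F+bp .$$
Put $A=\int mz^2$ and $Y=\int m|\nabla z|^2$. Multiplying by $z$ and using $p=m(z+\pb)$ gives
$$\frac12A'+Y=-\int m(z+\pb)\,q_0\cdot\nabla z+\frac12\int b\,mz^2+\pb\int b\,mz .$$
The first term on the right is at most $C\sqrt Y(\sqrt A+1)$, because $q_0\in L^2\cap L^\infty$. The third is at most $C\|b\|_2\sqrt A$. For the second, which is the critical one, Lemma \ref{lady} gives
$$\int|b|\,mz^2\le\|b\|_2\|\sqrt m\,z\|_4^2\le C\|b\|_2\big(\sqrt{AY}+A\big).$$
By Young's inequality,
$$A'+Y\le C\big(1+\|b\|_2^2\big)(1+A).$$
Since $A(0)=\|b_0\|_2^2$, Gronwall's lemma and (\ref{step1}) bound $\sup_tA$ and $\int Y\,dt$.

Now $b=mz+\pb(m-1)$, where $|m-1|\le e^{\pb T}|\ell|$ and $\|\ell\|_2\le C$ by (\ref{step1}). Together with the formula for $F$, this yields
\begin{equation}\label{step2}
\sup_t\|b\|_2+\int_0^{T'}\|F\|_2^2\,dt\le C .
\end{equation}

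\medskip\noindent\underline{Step 3: the corrector.}
Let $\psi=(1-\Delta)^{-1}b$ and $\theta=q+\nabla\psi$. By (\ref{step2}), $\nabla\psi$ is bounded in $H^1$, hence in $L^4\cap L^8$. Since $\partial_tq=F-pq$ and $\partial_t\psi=(1-\Delta)^{-1}\dv F$,
\begin{equation}\label{theta}
\partial_t\theta+p\,\theta=p\nabla\psi+KF,
\end{equation}
where
$$K=1-d(1+\Delta_H)^{-1}d^*=(1+\Delta_H)^{-1}(1+d^*d).$$
The corrector has removed the divergence of $F$ from the source term. By (F3) and (\ref{curl}),
$$\|KF\|_4\le C\big(\|F\|_2+\|dF\|_{4/3}\big)\le C\|F\|_2\big(1+\|\theta\|_4\big).$$
Also $\|p\nabla\psi\|_4\le C(1+\|b\|_8)$. We integrate (\ref{theta}) at each point of $M$ and use $p\ge0$, which gives
$$\|\theta(t)\|_4\le C+C\int_0^t\Big(1+\|b\|_8+\|F\|_2\big(1+\|\theta\|_4\big)\Big)\,d\tau .$$
From (\ref{step1}), (\ref{step2}) and Gronwall's lemma we conclude that $\sup_t\|q\|_4\le C$. By (F4), it follows that
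$$\|p(t)\|_\infty\le\|p_0\|_\infty+C\int_0^t(t-\tau)^{-3/4}\|p(\tau)\|_\infty\,d\tau .$$
The singular form of Gronwall's lemma gives $\sup_t\|p\|_\infty\le C$.

\medskip\noindent\underline{Step 4: higher norms.}
Let $r$ be an integer with $2\le r\le s$, and put $W=\|b\|_{H^r}^2+\|q\|_{H^r}^2$. From (\ref{sys}),
$$\frac12W'+\|\nabla b\|_{H^r}^2\le\|\nabla b\|_{H^r}\big(\|pq\|_{H^r}+\|q\|_{H^r}\big).$$
By (F2) and Step 3,
$$\|pq\|_{H^r}\le C\Big(\|q\|_{H^r}+\|b\|_{H^r}^{1/2}\|b\|_{H^{r+1}}^{1/2}\Big).$$
Young's inequality now gives $W'\le CW$. Thus the $H^r$ norms of $b$ and $q$ are bounded in terms of $M$, $T$, $\pb$, $r$ and the $H^r$ norms of the data.

\subsection*{End of the proof.}
By Step 4 with $r=s$ and Proposition \ref{local}, the solution is global in $H^s$ for every $s\ge4$. The equations then give smoothness in time.

If (iii) holds only for one value $s\ge2$, we smooth the data with the heat semigroup. Step 4 bounds the approximate solutions in $H^s$, uniformly on $[0,T]$. By continuous dependence, the given solution obeys the same bound as long as it exists. It is therefore global. \hfill$\blacksquare$

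\section{Exponential decay in $H^s$}\label{decay}
This section proves Theorem \ref{t2}. By the strong maximum principle, $p>0$ for $t>0$. After a shift of time we may assume that $p_0>0$. Constants now depend on the data but not on $t$. We use the weight given by the whole potential, and set
$$m=e^{-h},\qquad u=\frac pm,\qquad I=\int\frac{|\nabla p|^2}p,\qquad Y=\int m|\nabla u|^2 .$$
Then $F=m\nabla u$ and $\partial_tm=-bm$, so that
\begin{equation}\label{equ}
\partial_tp=\dv(m\nabla u),\qquad m\,\partial_tu=\dv(m\nabla u)+bp .
\end{equation}

\subsection{The potential is bounded}
The free energy (\ref{free}) is nonnegative and satisfies $\mathcal F'=-I$. Hence $\|q\|_2$ is bounded and $\int_0^\infty I\,dt<\infty$. By (F1), $m$ and $1/m$ are bounded in every $L^r$ with $r<\infty$. The embedding $W^{1,1}\subset L^2$ gives
\begin{equation}\label{bI}
\|b\|_2\le C\|\nabla p\|_1\le C\sqrt I .
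\end{equation}
Let $\bar u=\pb/\int m$, which is the mean of $u$ for the weight $m$. It stays between two positive constants. Put $z=u-\bar u$. By H\"older's inequality, $\|\nabla u\|_a\le C_a\sqrt Y$ for every $a<2$. The Poincar\'e--Sobolev inequality then gives
\begin{equation}\label{zY}
\|z\|_r\le C_r\sqrt Y,\qquad r<\infty .
\end{equation}

\begin{lem}\label{energy}
The function $Y$ is bounded, and $\beta=\|\partial_tp\|_{4/3}+\sqrt Y$ belongs to $L^2(0,\infty)$.
\end{lem}
\begin{proof1}
Let $A=\int mz^2=\int mu^2-\pb^2/\int m$. From (\ref{equ}),
$$A'=-2Y+\int b\,m(u^2-\bar u^2)=-2Y+\int b\,m(z^2+2\bar uz).$$
By (\ref{zY}), $A\le CY$ and $\|mz\|_2\le C\sqrt Y$. With Lemma \ref{lady} and (\ref{bI}), the last integral is at most $C\sqrt I\,(\sqrt{AY}+\sqrt Y)$. Hence
$$A'+Y\le CI(1+A).$$
So $A$ is bounded and $\int_0^\infty Y\,dt<\infty$. In particular $\|p\|_{3/2}\le\|\sqrt m\|_6\|\sqrt m\,u\|_2\le C$, and therefore
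$$\|b\|_3\le C\|\nabla p\|_{6/5}\le C\|\sqrt p\|_3\sqrt I\le C\sqrt I .$$

Next let $Z=\int m(\partial_tu)^2$. Multiplying the second equation in (\ref{equ}) by $\partial_tu$ gives
$$Y'+2Z=-\int b\,m|\nabla u|^2+2\int b\,mu\,\partial_tu .$$
Since $-b\le\pb$, we deduce with (\ref{zY}) that
$$Y'+Z\le\pb\,Y+\|b\|_3^2\|\sqrt m\,u\|_6^2\le\pb\,Y+CI(1+Y).$$
Both $Y$ and $I$ are integrable. So $Y$ is bounded and $Z$ is integrable. By (\ref{zY}), $p=mu$ is then bounded in every $L^r$ with $r<\infty$. Finally, $\partial_tp=m\,\partial_tu-bp$ gives
$$\|\partial_tp\|_{4/3}\le\|\sqrt m\|_4\sqrt Z+\|b\|_2\|p\|_4\le C\big(\sqrt Z+\sqrt I\big).$$
\end{proof1}

\begin{lem}\label{small}
The function $h$ is bounded on $[0,\infty)\times M$, and $\|q\|_4+\|b\|_\infty\to0$ as $t\to\infty$.
\end{lem}
\begin{proof1}
We apply Lemma \ref{stamp} of the appendix to the first equation in (\ref{equ}). Since $\bar u$ lies between $\min u$ and $\max u$, it gives $\|z\|_\infty\le C\beta$. The function $w=e^h$ solves
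\begin{equation}\label{eqw}
\partial_tw=u-\pb\,w ,
\end{equation}
and so
$$w(t)=e^{-\pb t}w(0)+\int_0^te^{-\pb(t-\tau)}\big(\bar u(\tau)+z(\tau)\big)\,d\tau .$$
Because $\beta\in L^2(0,\infty)$, the contribution of $z$ tends to zero uniformly on $M$. Thus $w$ lies between two positive constants for large $t$. By continuity, the same holds for all $t$, and $h$ is bounded.

It follows that $\|F\|_2\le C\sqrt Y$ and that $R=\|\nabla w\|_4$ is comparable to $\|q\|_4$. Write
$$F=(1+\Delta_H)^{-1}(F+dd^*F+d^*dF).$$
Then (F3), (\ref{curl}) and $\dv F=\partial_tp$ give $\|F\|_4\le C\beta(1+R)$. The gradient of (\ref{eqw}) is $\partial_t\nabla w=wF-\pb\nabla w$. Hence, for almost every $t$,
$$R'\le-\pb R+C\beta(1+R)\le-\frac{\pb}2R+C\beta^2R+C\beta .$$
Since $\beta\in L^2(0,\infty)$, we obtain
$$R(t)\le Ce^{-\pb t/2}R(0)+C\int_0^te^{-\pb(t-\tau)/2}\beta(\tau)\,d\tau\longrightarrow0 .$$

Consequently $\|pq\|_3\le\|p\|_{12}\|q\|_4\to0$. By Duhamel's formula and (F4),
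$$\|b(t)\|_\infty\le\|e^{t\Delta}b_0\|_\infty+C\int_0^t(t-\tau)^{-5/6}e^{-\lambda_1(t-\tau)/2}\|pq(\tau)\|_3\,d\tau\longrightarrow0 .$$
\end{proof1}

\subsection{The hypocoercive functional}
For functions of mean zero, let $\langle f,g\rangle_s=\sum_j\lambda_j^s(\int fe_j)(\int ge_j)$, and let $|\cdot|_s$ be the associated norm. The system reads
$$\partial_tb=\Delta b+\pb\,\Delta h+\dv(bq),\qquad\partial_th=b .$$
Only $b$ is damped directly. Following the method of \cite{DMS}, we add a cross term to the energy. With $\delta=\min(\pb/2,\lambda_1/4)$ and an integer $s\ge1$, put
$$\mathcal E=\frac12|b|_s^2+\frac{\pb}2|h|_{s+1}^2+\delta\langle b,h\rangle_s .$$
The cross term is at most $\frac14|b|_s^2+\frac{\pb}8|h|_{s+1}^2$ in absolute value. So $\mathcal E$ is comparable to $|b|_s^2+|h|_{s+1}^2$. Moreover,
\begin{align*}
\mathcal E'&=-|b|_{s+1}^2-\delta\pb\,|h|_{s+1}^2-\delta\langle b,h\rangle_{s+1}+\delta|b|_s^2+\langle\dv(bq),b+\delta h\rangle_s\\
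&\le-\frac12|b|_{s+1}^2-\frac{\delta\pb}2|h|_{s+1}^2+C_s\big(\|b\|_\infty+\|q\|_4\big)\big(|b|_{s+1}^2+|h|_{s+1}^2\big),
\end{align*}
where we bounded $|\dv(bq)|_{s-1}\le C\|bq\|_{H^s}$ by (F2).

By Lemma \ref{small}, the last term is absorbed for large $t$. Then $\mathcal E'\le-2\kappa\mathcal E$, where $\kappa>0$ depends only on $\pb$ and $\lambda_1$. Theorem \ref{t1} covers the remaining bounded time interval, and Theorem \ref{t2} follows. \hfill$\blacksquare$

\section{Convergence of the particle system}\label{part}
This section proves Theorem \ref{t3}. The plan is to compare $P_t$ with the shifted invariant measure $\nu_t$. All terms in the entropy production cancel except one, which the dissipation controls in dimension two.

By the maximum principle and Theorem \ref{t2}, $\rho_t$ lies between two positive constants, and $\|\nabla\log\rho_t\|_\infty\le Ce^{-\kappa t}$. Put
$$D=\sum_{j\le n}(U_j-h_j)e_j,\qquad h^\perp=\sum_{j>n}h_je_j ,$$
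so that $H-h=D-h^\perp$. Weyl's law $\lambda_n\ge cn$ and Theorem \ref{t2} give
\begin{equation}\label{tail}
\|h^\perp(t)\|_{H^2}^2\le C_k\,n^{-k}e^{-2\kappa t}.
\end{equation}

Let $f_t$ and $g_t$ be the densities of $P_t$ and $\nu_t$, and let $\mathcal H(t)=\Ent(P_t|\nu_t)$. We first justify the differentiation of $\mathcal H$. The adjoint of $L$ in $L^2(\mu)$ is obtained by changing the sign of its first order part. So $f_t/\gamma$ is the expectation of $g_0/\gamma$ along the diffusion with reversed drift. Here $g_0/\gamma$ is a smooth positive function on $M^N$ times the exponential of an affine function of $U$. Along that diffusion $|U_t-U_0|\le Ct$, and the derivatives of the drift are $O(1+|U|)$. Therefore $f_t/\gamma$ is smooth and positive. Moreover, its inverse and its derivatives up to order two are $O(e^{C|U|})$, locally uniformly in $t$, for fixed $N$ and $n$. The Gaussian factor thus allows the integrations by parts below.

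Since $L\log\Phi=L\Phi/\Phi-\sum_i|\nabla_{x_i}\log\Phi|^2$ for positive $\Phi$, we have
\begin{equation}\label{yau}
\mathcal H'=-\sum_{i=1}^N\EE\Big|\nabla_{x_i}\log\frac fg\Big|^2+\EE\Big[\frac{L^*g-\partial_tg}g\Big].
\end{equation}
Using $\partial_t\rho=\Delta\rho+\dv(\rho\nabla h)$ and $h_j'=\pb\int\rho e_j$, we compute
\begin{align*}
\frac{L^*g}g&=\sum_i\Big(\frac{\Delta\rho}\rho+\nabla H\cdot\nabla\log\rho+\Delta H-\Delta D\Big)(x_i),\\
\frac{\partial_tg}g&=\sum_i\Big(\frac{\Delta\rho}\rho+\nabla h\cdot\nabla\log\rho+\Delta h\Big)(x_i)+N\int\nabla D\cdot\nabla\rho .
\end{align*}
The term $-\Delta D$ comes from the Gaussian factor. It cancels the random part of $\Delta H$, exactly as in the proof that $\mu$ is invariant. What remains is
$$\frac{L^*g-\partial_tg}g=\sum_i\Big(\Psi(x_i)-\int\Psi\rho\Big),\qquad\Psi=\nabla D\cdot\nabla\log\rho-\frac{\dv(\rho\nabla h^\perp)}\rho .$$
The function $\Psi$ depends on the state only through $U$.

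Fix $i$, and let $G\rho$ be the conditional density of $X^i_t$ given $U_t$ and the other particles. Put $J_i=\int\rho\,|\nabla G|^2/G$. Then $\EE J_i=\EE|\nabla_{x_i}\log(f/g)|^2$. Since $\int G\rho=1$, the embedding $W^{1,1}\subset L^2$ gives
$$\Big|\int\Psi(G-1)\rho\Big|\le C\|\Psi\|_2\|G-1\|_2\le C\|\Psi\|_2\|\nabla G\|_1\le C\|\Psi\|_2\sqrt{J_i}\le J_i+C\|\Psi\|_2^2 .$$
We insert this in (\ref{yau}) and use (\ref{tail}), which yields
\begin{equation}\label{Hprime}
\mathcal H'\le CN\,\EE\|\Psi\|_2^2\le Ce^{-2\kappa t}\big(N\,\EE\|\nabla D\|_2^2+Nn^{-k}\big).
\end{equation}

Under $\nu_t$, the variable $\xi=(N/\pb)\|\nabla D\|_2^2$ has the chi-square law with $n$ degrees of freedom. Hence $\int e^{\xi/4}d\nu_t=2^{n/2}$, and the entropy inequality gives
\begin{equation}\label{chi}
\frac N{\pb}\,\EE\|\nabla D\|_2^2\le4\mathcal H+2n\log2 .
\end{equation}
By (\ref{Hprime}) and (\ref{chi}), $\mathcal H'\le Ce^{-2\kappa t}(\mathcal H+n+Nn^{-k})$. Since $\mathcal H(0)=0$, Gronwall's lemma proves the first assertion.

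The bound on $\nabla H_t-q=\nabla D-\nabla h^\perp$ follows from (\ref{tail}) and (\ref{chi}). Finally, the particles are exchangeable and $\nu_t$ is a product. By superadditivity, the relative entropy of $l$ particles is at most $\mathcal H/\lfloor N/l\rfloor\le2l\mathcal H/N$. \hfill$\blacksquare$

\appendix
\section{An elliptic estimate}
The following bound is proved by the truncation method of Stampacchia \cite{Sta}. It needs no pointwise control of the coefficient.

\begin{lem}\label{stamp}
Let $M$ be a closed surface. Let $m>0$ and $u$ be smooth, with $\|1/m\|_8\le B$, and put $g=\dv(m\nabla u)$. Then
$$\max u-\min u\le C(M,B)\,\|g\|_{4/3}.$$
\end{lem}
\begin{proof1}
We may assume that $g\ne0$. Let $k_0$ be a median of $u$. For $k\ge k_0$, put $v=(u-k)_+$ and let $a(k)$ be the measure of $\{u>k\}$. Since $v$ vanishes on at least half of $M$, the Poincar\'e--Sobolev and H\"older inequalities give
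$$\|v\|_8\le C\|\nabla v\|_{8/5}\le C\,\|m^{-1/2}\|_{16}\;a(k)^{1/16}\,\|\sqrt m\,\nabla v\|_2 .$$
Testing the equation with $v$ gives
$$\|\sqrt m\,\nabla v\|_2^2=-\int gv\le\|g\|_{4/3}\|v\|_8\,a(k)^{1/8}.$$
Hence $\|v\|_8\le\Lambda\,a(k)^{1/4}$, where $\Lambda=C(M,B)\|g\|_{4/3}$. It follows that
$$a(k')\le\Big(\frac\Lambda{k'-k}\Big)^8a(k)^2,\qquad k'>k\ge k_0 .$$
For $k_j=k_0+4\Lambda(1-2^{-j})$, this reads $a(k_{j+1})\le2^{8j-8}a(k_j)^2$. By induction, $a(k_j)\le2^{-8j}$. Therefore $u\le k_0+4\Lambda$. The same argument applies to $-u$.
\end{proof1}

\end{document}
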